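\documentclass[pra,aps,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\mathbb D}
\newcommand{\bK}{\mathbb K}
\newcommand{\bB}{\mathbb B}
\newcommand{\dG}{d\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Scaling Laws for Tilt-Induced Localization and Quantum Sensing with Interacting Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the critical behavior and the sensitivity of a repulsive Bose gas in a tilted optical lattice. For the Gross-Pitaevskii equation, at any lattice depth and any fixed repulsion, we prove that the critical tilt is zero and that the exponents are $\nu=1/2$ and $z=3/2$. The quantum Fisher information (QFI) of the condensate mode grows with the system size as $L^4$, with a closed-form scaling function. These results replace the fitted values $\nu\approx0.42$, $z\approx1.78$ and $L^{4.7}$. We then prove that the condensate mode misses most of the available information. For a large atom number $N$, the QFI of the exact many-body ground state grows as $NL^{9/2}$, and imaging the atoms attains it. We obtain its scaling function across the whole transition, including a decay $h^{-9/4}$ with the tilt $h$ on the localized side. For the Bose-Hubbard chain at any repulsion and filling, we prove that localization sets in at $h\sim1/L$ and that the QFI, averaged over tilts of order $h$, is at least of order $L^{7/4}h^{-9/4}$. It is therefore superextensive in the localized regime as well.
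\end{abstract}

\maketitle

\section{Introduction}

A linear potential localizes a quantum particle without any disorder. In a long lattice a very weak tilt suffices, so the ground state responds sharply to a field gradient. Ultracold bosons in optical lattices are a natural setting for this effect, since the depth, the tilt and the interaction can be tuned separately.

This response can be used for metrology. After $M$ repetitions, the variance of an unbiased estimate of the tilt is at least $(MF_Q)^{-1}$, where $F_Q$ is the quantum Fisher information (QFI) \cite{BC}. The performance of a probe of size $L$ is usually summarized by the exponent in $F_Q\sim L^\beta$. He, Yousefjani and Bayat introduced Stark probes and found numerically $\beta\approx6$ for one particle and $\beta\approx4.26$ for an interacting chain \cite{He}. Earlier, Greschner, Kolezhuk and Vekua had obtained by bosonization an $L^4$ law for the tilt fidelity susceptibility of a uniform Luttinger liquid at zero tilt \cite{GKV}. Recent work treats other field profiles \cite{YA}, dynamical protocols with lattice bosons \cite{Man}, and the limits set by the energy gap and the preparation time \cite{Rams,Andre}.

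Debnath, Gajda and Rakshit \cite{DGR} proposed an interacting condensate as a Stark probe. From solutions of the Gross-Pitaevskii equation (GPE) with $L\le120$ and unit coupling, they reported a localization exponent $\nu\approx0.42$, a QFI exponent $\beta\approx4.7$, and a critical tilt that interactions shift away from zero. For the Bose-Hubbard chain they reported $\beta\approx4.3$, $\bar\nu\approx0.71$ and a critical field $h_c\approx0.003$. They concluded that no scaling advantage survives localization. A subsequent study added the dynamical exponent $z\approx1.78$ \cite{DSCGR}. All of these values come from fits at moderate sizes. Moreover, in the continuum the QFI was computed for the condensate wavefunction, and not for the state of the atoms.

In this work we solve the continuum problem asymptotically, both for the condensate mode and for the $N$-body state. We also prove bounds for the Bose-Hubbard chain that do not assume a Luttinger liquid. The physical picture is Thomas-Fermi hydrodynamics \cite{Str,DPS}, with the effective mass and coupling of Kr\"amer, Pitaevskii and Stringari \cite{KPS}. The many-body analysis builds on rigorous Bogoliubov theory \cite{GS,LNSS,NNS,BPS}. We extend these methods to the QFI, with control through the localization threshold. The main finding is that the many-body and single-mode QFI have different exponents, $9/2$ and $4$.

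Section~\ref{sec:cont} treats the continuum regime: the transition in Sec.~\ref{sec:loc}, the single-mode QFI in Sec.~\ref{sec:one}, and the many-body QFI in Sec.~\ref{sec:many}. Section~\ref{sec:bh} treats the tight-binding limit, and Sec.~\ref{sec:disc} discusses the results. The longer proofs are in the appendices.

\section{\label{sec:cont}Tilted Bose Gas: Continuum Regime}

We use the model and units of Ref.~\cite{DGR}. Let $\psi>0$ be the normalized ground state of
\begin{equation}
\left(-\tfrac12\partial_x^2+V\sin^2x+h|x|+g\psi^2\right)\psi=\mu\psi,\qquad \psi(\pm L/2)=0. \label{gpe}
\end{equation}
It is unique and even. The depth $V\ge0$ and the coupling $g>0$ are arbitrary and fixed, and $h\ge0$. Positive constants $c,C$ may depend on $V$ and $g$, but not on $L$ or $h$. The control parameter of Ref.~\cite{DGR} is $\tilde V=h/V$, and its QFI is $V^2$ times ours.

Let $p(x)>0$ be the periodic ground state of $-\frac12\partial_x^2+V\sin^2x$, with energy $e_0$. A bar denotes the average over a period, and we normalize $\overline{p^2}=1$. The lattice enters the results only through
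\begin{equation}
m_*=\overline{p^{-2}},\qquad g_*=g\,\overline{p^4}.
\end{equation}
We define a cloud radius, a scaled tilt and a profile by
\begin{equation}
\ell=\min\Big\{\frac L2,\sqrt{\frac{g_*}{h}}\Big\},\qquad
u=\frac{h\ell^2}{g_*}\in[0,1],\qquad
r(y)=\frac{1+u}{2}-u|y|\quad(|y|<1).
\end{equation}
Thus $u=\min\{1,h/h_T\}$, with the finite-size threshold
\begin{equation}
h_T=4g_*/L^2 .
\end{equation}
We write $X\simeq Y$ if $X/Y\to1$ as $\ell\to\infty$, uniformly in $L$ and $h$. This covers the limits $L\to\infty$ and $h\to0$ taken in either order or jointly.

Fluctuations are described by
\begin{equation}
\cL_-=-\tfrac12\partial_x^2+V\sin^2x+h|x|+g\psi^2-\mu,\qquad \cL_+=\cL_-+2g\psi^2 .
\end{equation}
We restrict both forms to the orthogonal complement of $\psi$, where they are strictly positive. The Bogoliubov frequencies $\omega_k>0$ are defined by $\cL_-^{1/2}\cL_+\cL_-^{1/2}e_k=\omega_k^2e_k$, with orthonormal $e_k$. The gap is $\Delta=\min_k\omega_k$.

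\subsection{\label{sec:loc}Localization threshold and critical exponents}

Let $\zeta^2=\int x^2\psi^2\,dx$ be the squared width of the cloud.

\begin{theorem}\label{t1}
The width and the gap obey
\begin{equation}
\zeta^2\simeq\frac{2-u}{6}\,\ell^2,\qquad c\,\ell^{-3/2}\le\Delta\le C\ell^{-3/2}\quad(\ell\text{ large}).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appA}. It shows that the rescaled density, averaged over a period, tends to $r(x/\ell)$. For $h<h_T$ this is a trapezoid on each side of the origin, and it reaches the walls. For $h>h_T$ it is a triangle detached from them, and $\zeta\simeq\sqrt{g_*/(6h)}$.

In particular, at every sufficiently small $h>0$ the width stays bounded as $L\to\infty$. Also, $\zeta/L$ is asymptotically a function of $hL^2$. Hence, for every $g>0$,
\begin{equation}
\tilde V_c=0,\qquad \nu=\tfrac12,\qquad z=\tfrac32 .
\end{equation}
Repulsion raises the finite-size threshold $h_T$, but it does not move the critical point.

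\subsection{\label{sec:one}Quantum Fisher information of the condensate mode}

The quantity studied in Ref.~\cite{DGR} is $F_1=4\|\partial_h\psi\|^2$. Since $\cL_+$ is invertible, $\psi$ is differentiable in $h$, with
\begin{equation}
\partial_h\psi=-\cL_+^{-1}w,\qquad w=\big(|x|-\langle|x|\rangle\big)\psi . \label{lin}
\end{equation}

\begin{theorem}\label{t2}
Fix $\delta_0>0$. For $h\le(1-\delta_0)h_T$,
\begin{equation}
F_1\simeq\frac{L^4}{16g_*^2}\,\frac{\operatorname{artanh}u-u}{u^3}. \label{F1a}
\end{equation}
For $h\ge(1+\delta_0)h_T$,
\begin{equation}
F_1\simeq\frac{\ln(1/h)}{12h^2}. \label{F1b}
\end{equation}
\end{theorem}

This is also proved in Appendix~\ref{appA}. The single-mode exponent is thus $\beta=4$ for every $g>0$, and the weak-field plateau has height $L^4/(48g_*^2)$. The logarithm in Eq.~\eqref{F1b} comes from the edges of the cloud. Its coefficient depends neither on the interaction nor on the lattice.

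\subsection{\label{sec:many}Many-body quantum Fisher information and quantum sensing}

A sensor measures the $N$-body ground state $\Psi_N$ of
\begin{equation}
H_N=\sum_{j=1}^N\Big(-\tfrac12\partial_j^2+V\sin^2x_j+h|x_j|\Big)+\frac g{N-1}\sum_{j<k}\delta(x_j-x_k), \label{HN}
\end{equation}
whose mean-field equation is Eq.~\eqref{gpe}. The precision is set by $F_N=4\|\partial_h\Psi_N\|^2$. Replacing $\Psi_N$ by the product $\psi^{\otimes N}$ would give $NF_1$. We show that this replacement fails even as $N\to\infty$.

Consider the Sturm-Liouville problem
\begin{equation}
-J_k''=\kappa_k^2\,\frac{J_k}{r}\ \text{ on }(0,1),\qquad J_k(0)=J_k(1)=0,\qquad \int_0^1\frac{J_k^2}{r}\,dy=1, \label{SL}
\end{equation}
and set
\begin{equation}
I_k=\int_0^1J_k\,dy,\qquad S_j(u)=\sum_kI_k^2\,\kappa_k^{-j}.
\end{equation}

\begin{theorem}\label{t3}
There is an absolute constant $P$ such that, uniformly for $N\ge L^P$ and on both sides of the threshold, including $h=h_T$,
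\begin{equation}
F_N\simeq4S_3(u)\,N\sqrt{m_*}\;\frac{\ell^{9/2}}{g_*^{3/2}} . \label{main}
\end{equation}
In particular,
\begin{align}
F_N&\simeq\frac{31\,\zeta_R(5)}{16\pi^5}\,N\sqrt{m_*}\,\frac{L^{9/2}}{g_*^{3/2}} &&(h=0), \label{m0}\\
F_N&\simeq128\Big(\sum_{k\ge1}j_{1,k}^{-5}\Big)N\sqrt{m_*}\,\frac{g_*^{3/4}}{h^{9/4}} &&(h\ge h_T). \label{m1}
\end{align}
Here $\zeta_R$ is the Riemann zeta function and $j_{1,k}$ are the positive zeros of the Bessel function $\mathsf J_1$. A measurement of the atomic positions attains $F_N$.
\end{theorem}

\begin{proof}
Let $\xi_k=\langle e_k,\cL_-^{1/2}w\rangle$. Appendix~\ref{appB} proves that, for an absolute constant $P'$, large $\ell$ and $N\ge L^{P'}$,
\begin{equation}
\Big|\frac{F_N}N-4\sum_k\frac{\xi_k^2}{\omega_k^3}\Big|\le\frac{L^{P'}}{\sqrt N}. \label{bog}
\end{equation}
Appendix~\ref{appA} proves that, for each $j>0$,
\begin{equation}
\sum_k\frac{\xi_k^2}{\omega_k^{\,j}}\simeq\frac{S_j(u)}{m_*}\Big(\frac{m_*\ell^3}{g_*}\Big)^{j/2}. \label{mom}
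\end{equation}
Taking $j=3$ and $P=2P'$ gives Eq.~\eqref{main}.

For $u=0$ we have $r=1/2$, $J_k=\sin k\pi y$ and $\kappa_k=k\pi/\sqrt2$. Then $I_k=2/(k\pi)$ for odd $k$ and $I_k=0$ for even $k$. Hence $4S_3(0)=31\sqrt2\,\zeta_R(5)/\pi^5$, which gives Eq.~\eqref{m0}.

For $u=1$ we have $r=1-y$ and
\[
J_k=\frac{\sqrt{1-y}\;\mathsf J_1(j_{1,k}\sqrt{1-y})}{\mathsf J_2(j_{1,k})},\qquad \kappa_k=\frac{j_{1,k}}2,\qquad I_k=\frac2{j_{1,k}} .
\]
This gives Eq.~\eqref{m1}.

Finally, $\Psi_N$ is positive. The classical Fisher information of the positions is therefore $\int(\partial_h\Psi_N^2)^2/\Psi_N^2=F_N$.
\end{proof}

The many-body exponent is $\beta=9/2$. At zero tilt,
\begin{equation}
\frac{F_N}{NF_1}\simeq\frac{93\,\zeta_R(5)}{\pi^5}\sqrt{m_*g_*L},
\end{equation}
which is of the order of the number of healing lengths in the cloud. The GPE gives the correct shift of the mean density, but a product state assigns it the shot noise of independent atoms. Repulsion suppresses long-wavelength density fluctuations, so the same shift is easier to resolve.

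A single number extracted from an image carries nearly all of this information. Let $A=\sum_j|x_j|$. Appendix~\ref{appB} and Eq.~\eqref{mom} give
\begin{equation}
\lim_{N\to\infty}\frac{(\partial_h\langle A\rangle)^2}{F_N\operatorname{Var}A}\simeq\frac{S_2(u)^2}{S_1(u)S_3(u)} . \label{read}
\end{equation}
With the eigenvalues above, this ratio is about $0.97$ at $u=0$ and $0.93$ at $u=1$.

\section{\label{sec:bh}Tilted Bose Gas: Tight-Binding Limit}

We now consider the open Bose-Hubbard chain with $L$ sites, unit hopping and $N=nL$ atoms:
\begin{equation}
\hat H=-\sum_i(\hat b_i^\dagger\hat b_{i+1}+\text{h.c.})+\frac U2\sum_i\hat n_i(\hat n_i-1)+h\hat A,\qquad \hat A=\sum_i|i-i_c|\,\hat n_i .
\end{equation}
Here $i_c$ is the central site. The repulsion $U>0$ and the filling $n>0$ are arbitrary and fixed, and constants in this section depend only on them. The ground state is unique by the Perron-Frobenius theorem. We denote its QFI by $F_Q(h)$.

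\begin{theorem}\label{t4}
Let $\ell_h=L/\sqrt{1+hL}$. For large $L$ and $0\le h\le1$,
\begin{equation}
c\,\ell_h\le\langle\hat A\rangle/N\le C\ell_h. \label{size}
\end{equation}
There is also a constant $K_0>1$ such that, for $1/L\le h_0\le1/K_0$,
\begin{equation}
\frac1{(K_0-1)h_0}\int_{h_0}^{K_0h_0}F_Q(h)\,dh\ \ge\ c\,L^{7/4}h_0^{-9/4}. \label{bhF}
\end{equation}
The same bound holds with $F_Q$ replaced by $(\partial_h\langle\hat A\rangle)^2/\operatorname{Var}\hat A$.
\end{theorem}

\begin{proof}
As a trial state, take a Fock state with the atoms spread as evenly as possible over the $M=\lceil\ell_h\rceil$ sites nearest to $i_c$. Its energy is at most $UN^2/(2M)+hNM$. The hopping term is at least $-2N$, so the ground state satisfies
\begin{equation}
\frac U2\sum_i\langle\hat n_i^2\rangle+h\langle\hat A\rangle\le CN\sqrt{1+hL}. \label{en}
\end{equation}
This gives the upper bound in Eq.~\eqref{size} when $hL\ge1$. When $hL<1$ it follows from $\hat A\le NL$.

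Put $a=\langle\hat A\rangle/N$. By Markov's inequality, the sites with $|i-i_c|\le2a$ hold at least $N/2$ atoms on average. There are at most $4a+1$ of them, so $\sum_i\langle\hat n_i^2\rangle\ge N^2/[4(4a+1)]$. Equation~\eqref{en} then gives $4a+1\ge c\ell_h$. Since $\ell_h\ge\sqrt{L/2}$ is large, the lower bound follows.

For the QFI we use moment inequalities, as in Ref.~\cite{PS}. Let $\mathcal M_j=\sum_{k>0}|\langle k|\hat A|0\rangle|^2(E_k-E_0)^j$. Then
\[
F_Q=4\mathcal M_{-2},\qquad \chi:=-\partial_h\langle\hat A\rangle=2\mathcal M_{-1},\qquad \operatorname{Var}\hat A=\mathcal M_0 .
\]
Each hop changes $\hat A$ by $\pm1$. Hence $\mathcal M_1=\frac12\langle[\hat A,[\hat H,\hat A]]\rangle$ equals minus half the hopping energy, and $\mathcal M_1\le N$. The Cauchy-Schwarz inequalities $\mathcal M_{-1}^2\le\mathcal M_{-2}\mathcal M_0$ and $\mathcal M_0^2\le\mathcal M_{-1}\mathcal M_1$ yield
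\begin{equation}
F_Q\ge\frac{\chi^2}{\operatorname{Var}\hat A}\ge\sqrt{\frac2N}\,\chi^{3/2}. \label{sum}
\end{equation}
For $K_0$ large enough, Eq.~\eqref{size} gives
\[
\int_{h_0}^{K_0h_0}\chi\,dh=\langle\hat A\rangle_{h_0}-\langle\hat A\rangle_{K_0h_0}\ge cN\sqrt{L/h_0}.
\]
We average Eq.~\eqref{sum} over this window and apply Jensen's inequality. The result is at least $cNL^{3/4}h_0^{-9/4}$, which is Eq.~\eqref{bhF}.
\end{proof}

The cloud occupies a finite fraction of the chain exactly when $hL$ stays bounded. For the cloud size, therefore, $h_c=0$ and $\bar\nu=1$. At $h_0=1/L$, Eq.~\eqref{bhF} proves an $L^4$ lower bound at every repulsion and filling. This is the power that bosonization predicts for the untilted superfluid \cite{GKV}. At fixed $h_0$ the bound is $L^{7/4}$. The QFI thus does not saturate in the localized regime, because at fixed filling the localized cloud keeps growing as $\sqrt{L/h}$.

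\section{\label{sec:disc}Discussion}

The continuum results compare with the earlier estimates as follows.
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $\tilde V_c$ & $\nu$ & $z$ & $\beta$ (single mode) & $\beta$ (many body)\\
\hline
Fits at $g=1$ \cite{DGR,DSCGR} & $2.7\times10^{-4}$ & $0.42$ & $1.78$ & $4.7$ & not computed\\
Exact, any $g>0$ & $0$ & $1/2$ & $3/2$ & $4$ & $9/2$\\
\hline
\end{tabular}
\end{center}
Each fitted exponent lies between our value and the ideal-gas value, $(\nu,z,\beta)=(1/3,2,6)$. The small parameter $(g_*\ell)^{-1/2}$ exceeds $0.1$ at the simulated sizes, and the reported $\tilde V_c$ is of the order of $h_T/V$ at $L=120$. This suggests that the fits describe the crossover between the two regimes. We have not attempted to reproduce them numerically.

The two descriptions of the gas agree once the many-body QFI is used in both. Formally setting $g\propto UN$ and $N\propto L$ in Eqs.~\eqref{m0} and \eqref{m1} gives $L^4$ and $L^{7/4}h^{-9/4}$, which are the powers in Theorem~\ref{t4}. The same substitution in $NF_1$ gives only $L^3$ at zero tilt. As for other critical probes, these large exponents are accompanied by a closing gap \cite{Rams,Andre}. If a run takes a time of order $1/\Delta$, Theorems~\ref{t1} and \ref{t3} give an information rate of order $N\ell^3$.

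Two limitations remain. Theorem~\ref{t3} concerns the mean-field regime of fixed $g$, and we have not optimized the power $P$. Theorem~\ref{t4} gives an averaged lower bound on the QFI, and we have proved neither a pointwise version nor a matching upper bound. Finite temperature is a natural next question, since the gain over the single-mode value relies on the lowest phonons being close to their ground state.

\appendix

\section{\label{appA}Analysis of the Gross-Pitaevskii Problem}

Set $y=x/\ell\in(-\Lambda,\Lambda)$ with $\Lambda=L/(2\ell)$. Either $\Lambda=1$ or $u=1$. We measure energies in units of $g_*/\ell$ and put
\[
\eps^2=\frac1{g_*\ell},\qquad \alpha=\frac1{\overline{p^4}},\qquad \lambda=\frac{(\mu-e_0)\ell}{g_*},\qquad a(y)=\lambda-u|y| .
\]
As is usual in homogenization, we factor out the Bloch function and write $\rho(y)=\ell\psi(\ell y)^2=p^2\phi^2$, with $p=p(\ell y)$. Equation~\eqref{gpe} becomes
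\begin{equation}
-\frac{\eps^2}{2p^2}(p^2\phi')'=(a-\alpha\rho)\phi,\qquad \int\rho=1. \label{A1}
\end{equation}
On a function $q=\sqrt\rho\,\eta\in H^1_0$, the forms of $\cL_-$ and $\cL_+$ are
\begin{align}
Q_-(\eta)&=\frac{\eps^2}2\int\rho\,\eta'^2=\frac{\eps^2}2\int p^2(\phi\eta)'^2+\int(\alpha\rho-a)\rho\,\eta^2, \label{A2}\\
Q(\eta)&=Q_-(\eta)+2\alpha\int\rho^2\eta^2 .
\end{align}
If $\int\rho\eta=0$, let $J(y)=\int_{-\Lambda}^y\rho\eta$. Maximizing $2\int\rho\eta\theta-Q_-(\theta)$ over $\theta$ gives
\begin{equation}
\langle q,\cL_-^{-1}q\rangle=\frac2{\eps^2}\int\frac{J^2}\rho. \label{A3}
\end{equation}
We will also use an averaging estimate. If $Z$ is a fixed bounded periodic function of zero mean and $G$ has compact support, integration by parts gives
\begin{equation}
\Big|\int Z(\ell y)G(y)\,dy\Big|\le C\eps^2\int|G'|. \label{osc}
\end{equation}
Throughout, $\eps$ is small. We define the edge position $b=\min\{\Lambda,\lambda/u\}$, the layer width $d=\eps^{2/3}$, and the weight $m(y)=\big||y|-b\big|+d$.

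\subsection{Uniform bounds}

\begin{lemma}\label{l1}
We have $c\le\lambda,b\le C$ and $\rho\le C$. For $0\le y\le y'<\Lambda$ and $0<\delta\le\Lambda-y$,
\begin{gather}
\rho(y')\le Ce^{-(y'-y)}\rho(y), \label{mono}\\
c\,[a(y+\delta)-C\eps^2/\delta^2]\le\rho(y)\le C[a_+(y)+d]. \label{two}
\end{gather}
Moreover,
\begin{gather}
\int(m+\rho)\rho\,\eta^2\le CQ(\eta), \label{coer}\\
\int J^2/\rho\le CQ(\eta)\quad\text{if }\textstyle\int\rho\eta=0. \label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Approximate monotonicity.} Suppose $\phi(y')>\phi(y)$. Let $y_2$ maximize $\phi$ on $[y,\Lambda]$, and let $y_1$ minimize it on $[0,y_2]$. They are a local maximum and a local minimum of the even function $\phi$, and $y_1<y_2$. Equation~\eqref{A1} gives
\[
\alpha\rho(y_2)\le a(y_2)\le a(y_1)\le\alpha\rho(y_1).
\]
Since $c\le p\le C$, we get $\rho(y')\le C\rho(y)$. This is immediate if $\phi(y')\le\phi(y)$. Evaluating Eq.~\eqref{A1} at the global maximum of $\phi$ also gives $\rho\le C\lambda$.

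\emph{Pointwise bounds.} In Eq.~\eqref{A2}, take $\phi\eta$ to be a sine arch on $(y,y+\delta)$. Then $Q_-\ge0$ gives $0\le C\eps^2/\delta^2+C\rho(y)-a(y+\delta)$, which is the lower bound in Eq.~\eqref{two}. Taking $y\le\delta=1/2$ and using $\int\rho=1$ shows that $\lambda\le C$.

If $\Lambda>\lambda+1$, then $u=1$. In the variable $Y=\int p^{-2}dy$ we then have $\phi_{YY}\ge c\eps^{-2}\phi$ for $y\ge\lambda+1$. Comparison with a decaying exponential completes the proof of Eq.~\eqref{mono}. It follows that $1=\int\rho\le C\lambda$. The bounds on $b$ follow from those on $\lambda$.

For $y\ge d$, take $\eta=\chi^2$ in Eq.~\eqref{A2}, with $\chi$ a bump of unit height on $(y-d,y)$. Since $\eps^2/d^2=d$, we obtain
\[
\int\chi^4\rho^2\le C[a_+(y)+d]\int\chi^2\rho .
\]
By Cauchy-Schwarz, the left side is at most $Cd\,[a_+(y)+d]^2$. By Eq.~\eqref{mono}, it is at least $cd\,\rho(y)^2$. This proves the upper bound in Eq.~\eqref{two}, which is trivial for $y<d$.

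On $[0,b]$ we have $a\ge c(b-y)$. Choosing $\delta=(b-y)/2$ shows that, for a fixed large $M$,
\begin{equation}
\rho\ge c\,m\qquad\text{for }|y|\le y_0:=b-Md. \label{bulk}
\end{equation}

\emph{Proof of Eq.~\eqref{coer}.} Only $\int m\rho\eta^2$ needs an argument, and by symmetry we consider $y\ge0$. The region $y\le y_0$ is covered by Eq.~\eqref{bulk}. For $y_0\le y\le\min\{\Lambda,b+d\}$ and $\tilde y\in[y_0-d,y_0]$, Eq.~\eqref{mono} gives
\begin{equation}
\rho(y)\eta(y)^2\le C\rho(\tilde y)\eta(\tilde y)^2+C(y-\tilde y)\int\rho\,\eta'^2. \label{layer}
\end{equation}
Multiply by $m(y)\le Cd$, average over $\tilde y$ and integrate over $y$. Since $d^3=\eps^2$, the result is at most $CQ$. If $b<\Lambda$, then $a=u(b-|y|)$ with $u\ge c$. In that case Eq.~\eqref{A2} gives $\int a_-\rho\eta^2\le Q+\int a_+\rho\eta^2\le CQ$, which covers $y>b+d$.

\emph{Proof of Eq.~\eqref{hardy}.} For $y\ge0$ we have $J(y)=-\int_y^\Lambda\rho\eta$. Equation~\eqref{coer} gives
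\[
J(y)^2\le CQ\int_y^\Lambda\frac\rho{m+\rho}.
\]
For $y\le y_0$ the last integral is at most $b-y+Cd\ln(1/d)$, because $\rho(b)\le Cd$ when $b<\Lambda$. By Eq.~\eqref{bulk}, this region contributes at most $CQ(1+d\ln^2d)$ to $\int J^2/\rho$.

For $y_0\le y\le b+1$, Eq.~\eqref{mono} gives $J^2/\rho\le CQ\int_y^\infty e^{y-y'}m(y')^{-1}dy'$. Its integral over $y$ is at most $CQ$, since $y'-y_0\le Cm(y')$.

For $y>b+1$ we have $|J|/\sqrt\rho\le C\int_y^\Lambda e^{(y-y')/2}\sqrt\rho\,|\eta|\,dy'$. Young's inequality and Eq.~\eqref{coer} bound the squared $L^2$ norm by $CQ$. Negative $y$ is treated in the same way.
\end{proof}

\subsection{Density profile and gap}

\begin{lemma}\label{l2}
As $\eps\to0$, $\phi(y)^2/a(y)\to1$ along any sequence with $(b-|y|)/d\to\infty$. Also, $\lambda-(1+u)/2\to0$ and $b\to1$.
\end{lemma}

\begin{proof}
Let $y_\eps$ be such a sequence, so that $a_0=a(y_\eps)\gg d$. Put $t=(y-y_\eps)\sqrt{a_0}/\eps$ and $\Phi=\phi/\sqrt{a_0}$. Then
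\[
-\tfrac12(p^2\Phi_t)_t=\big(p^2a/a_0-\alpha p^4\Phi^2\big)\Phi .
\]
On any bounded interval of $t$, we have $a/a_0\to1$. We apply Eq.~\eqref{two} with $\delta$ a large multiple of $\eps/\sqrt{a_0}$. It gives $c\le\Phi\le C$ for small $\eps$, with constants independent of the interval. Thus $\Phi$ and $p^2\Phi_t$ are locally bounded and uniformly Lipschitz, and they converge along a subsequence.

The lattice period in $t$ is $O(\eps)$, so the coefficients average. The limit solves $\Phi_{tt}=2m_*(\Phi^2-1)\Phi$ on the whole line, with $c\le\Phi\le C$. A solution that exceeds $1$ is unbounded by convexity. One that falls below $1$ reaches zero by concavity. Hence $\Phi\equiv1$.

Now pass to a subsequence along which $u$, $\lambda$ and $\Lambda\in[1,\infty]$ converge. Dominated convergence and Lemma~\ref{l1} give $\int_{-\Lambda}^{\Lambda}(\lambda-u|y|)_+dy=1$ for the limits. The left side increases strictly with $\lambda$. Since $\Lambda=1$ or $u=1$, the solution is $\lambda=(1+u)/2$, and then $b=1$.
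\end{proof}

Consequently $\phi^2-r\to0$ locally uniformly on $(-1,1)$, and
\[
\zeta^2/\ell^2=\int_{-1}^1y^2r\,dy+o(1)=\frac{2-u}6+o(1).
\]
By Eq.~\eqref{A3}, the scaled gap satisfies $\Delta^2=\frac{\eps^2}2\inf Q(\eta)/\!\int(J^2/\rho)$, where the infimum is over $\int\rho\eta=0$. Equation~\eqref{hardy} gives $\Delta\ge c\eps$. A fixed odd smooth $\eta$ supported in $(-1,1)$ gives $\Delta\le C\eps$. Restoring the energy unit $g_*/\ell$ proves Theorem~\ref{t1}.

\subsection{Response function}

For $s\ge0$ define
\begin{equation}
X(s)=\sup_{\int\rho\eta=0}\Big\{2\int|y|\rho\eta-Q(\eta)-\frac{2s^2}{m_*}\int\frac{J^2}\rho\Big\}.
\end{equation}

\begin{lemma}\label{l3}
Along any sequence with $\eps\to0$ and $u$ convergent,
\begin{equation}
X(s)\to\sup_{J\in H_0^1(-1,1)}\Big\{2\int|y|J'-2\int J'^2-2s^2\int\frac{J^2}r\Big\}=\sum_k\frac{I_k^2}{\kappa_k^2+s^2}. \label{Xlim}
\end{equation}
\end{lemma}

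\begin{proof}
The limiting maximizer is unique and therefore odd. Expanding it in the modes \eqref{SL} gives the last equality.

For the lower bound, take $J_0\in C_c^\infty(-1,1)$ and $\eta=J_0'/r$. We enforce $\int\rho\eta=0$ by subtracting $o(1)$ times a fixed positive bump. By Lemma~\ref{l2} and averaging,
\[
J\to J_0,\qquad Q_-(\eta)\to0,\qquad \alpha\int\rho^2\eta^2\to\int J_0'^2,\qquad \int\frac{J^2}\rho\to m_*\int\frac{J_0^2}r .
\]
Such $J_0$ are dense in $H_0^1$, where the limiting functional is continuous by Hardy's inequality.

For the upper bound, let $\eta$ be the maximizer. Since $X(s)\ge0$,
\[
Q(\eta)\le2\int|J|\le2\Big(\int J^2/\rho\Big)^{1/2}\le CQ(\eta)^{1/2}.
\]
Hence $Q(\eta)$ and $\int J^2/\rho$ are bounded. On compact subsets of $(-1,1)$ we thus have $\|\eta\|_2=O(1)$ and $\|\eta'\|_2=O(1/\eps)$. Along a subsequence, $\eta$ converges weakly there to some $\eta_\infty$.

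We replace $\phi^2$ by $r$ and apply Eq.~\eqref{osc} to cutoffs of $r\eta$ and $r^2\eta^2$. The averaging errors are $O(\eps)$. Therefore $\rho\eta\rightharpoonup r\eta_\infty$ locally, and
\begin{equation}
\liminf\,\alpha\int\rho^2\eta^2\ge\int r^2\eta_\infty^2. \label{lsc}
\end{equation}
Extended by zero, $J$ is bounded in $H^1(\mathbb R)$, so we may assume that it converges locally uniformly to $J_\infty$. On any set $E$ we have $\int_E|J|\le C(\int_E\rho)^{1/2}$. Thus $J\to J_\infty$ in $L^1$, and $J_\infty$ vanishes outside $(-1,1)$. Finally, $J_\infty'=r\eta_\infty$ and $\liminf\int J^2/\rho\ge m_*\int J_\infty^2/r$. This proves the upper bound.
\end{proof}

We return briefly to the original units. Consider the measure with weights $m_*\xi_k^2$ at the points $\kappa=\omega_k\sqrt{m_*\ell^3/g_*}$. By Eq.~\eqref{A3}, $X(s)$ is the integral of $(\kappa^2+s^2)^{-1}$ against this measure. Its total mass is $m_*\langle w,\cL_-w\rangle=m_*/2$, and Theorem~\ref{t1} shows that it is supported in $\kappa\ge c$.

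Lemma~\ref{l3} therefore implies vague convergence to $\sum_kI_k^2\delta_{\kappa_k}$. The integrals of $\kappa^{-j}$ converge too, since this function is continuous on $[c,\infty)$ and vanishes at infinity. This holds along every sequence with $u$ convergent. Hence $S_j$ is continuous on $[0,1]$ and the convergence is uniform, which proves Eq.~\eqref{mom}.

\subsection{Proof of Theorem~\ref{t2}}

Let $\eta$ be the maximizer at $s=0$. By Eq.~\eqref{lin},
\begin{equation}
F_1=\frac{4\ell^4}{g_*^2}\int\rho\,\eta^2 .
\end{equation}
The limiting maximizer has $r\eta_\infty=(|y|-\frac12)/2$, and $Q(\eta)=X(0)\to2\int r^2\eta_\infty^2$. Nothing is therefore lost in Eq.~\eqref{lsc}. It follows that $\eta\to\eta_\infty$ strongly in $L^2_{\rm loc}(-1,1)$, and that
\begin{equation}
Q_-(\eta)\to0,\qquad \lim_{\delta\to0}\limsup_{\eps\to0}\int_{|y|>1-\delta}\rho^2\eta^2=0. \label{tight}
\end{equation}

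\emph{Extended side.} Here $\Lambda=1$ and $a\ge c$. Equation~\eqref{two} gives $\rho\ge c$ for $|y|\le1-M'\eps$, with $M'$ a large constant. In the remaining wall layers we use Eq.~\eqref{layer}, with $\tilde y$ in an adjacent interval of length $\eps$. This yields
\[
\int_{|y|>1-\delta}\rho\eta^2\le C\int_{|y|>1-\delta}\rho^2\eta^2+CQ_-(\eta).
\]
By Eq.~\eqref{tight},
\[
4\int\rho\eta^2\to\int_{-1}^1\frac{(|y|-\frac12)^2}{r}\,dy=\frac{\operatorname{artanh}u-u}{u^3},
\]
which is Eq.~\eqref{F1a}.

\emph{Localized side.} Here $u=1$ and $b=\lambda<\Lambda$. In terms of the bilinear form of $Q$, the maximizer satisfies $Q(\eta,v)=\int(|y|-c_1)\rho v$ for all $v$, where $c_1$ is a Lagrange multiplier. Testing with a fixed bump shows that $c_1\to1/2$. We compare $\eta$ with
\[
\eta_0=\chi\,\frac{|y|-c_1}{2a},
\]
where $\chi=1$ for $a\ge2Md$, $\chi=0$ for $a\le Md$, and $|\chi'|\le C/d$. On the support of $\chi$, the functions $\rho$, $a$ and $m$ are comparable. By Lemma~\ref{l2} and Eq.~\eqref{osc}, each edge contributes $[\frac1{16}+o(1)]\ln(1/d)$ to $\int\rho\eta_0^2$. Thus
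\begin{equation}
\int\rho\,\eta_0^2\simeq\frac{\ln\ell}{24}. \label{lead}
\end{equation}

To bound $e=\eta-\eta_0$, put $\theta=(m+M'd)^{-1/2}$ and $v=\theta e$. We have
\[
Q(v)=Q(e,\theta v)+\frac{\eps^2}2\int\rho\,\theta'^2e^2,\qquad \eps^2(\theta'/\theta)^2\le m/M'^2 .
\]
For large $M'$, Eq.~\eqref{coer} absorbs the last integral, so that
\begin{equation}
\tfrac12Q(v)\le\int(|y|-c_1)\,\rho\Big(1-\frac{\chi\alpha\rho}a\Big)\theta v-\frac{\eps^2}2\int\rho\,\eta_0'(\theta v)'. \label{res}
\end{equation}
The second term is at most $CQ(v)^{1/2}$ in modulus, because $\eps^2\int\rho\,\eta_0'^2\theta^2\le C\eps^2/d^3=C$. In the first term, set $\tau=\phi^2/a-1$ and split
\[
\rho\Big(1-\frac{\chi\alpha\rho}a\Big)=(1-\chi)\rho+\chi a\,(p^2-\alpha p^4)+O(\chi a|\tau|).
\]
We estimate the three pieces using Cauchy-Schwarz and Eq.~\eqref{coer}.
\begin{itemize}
\item Where $\chi<1$, we have $\rho\le Cd\,e^{-|y|}$. Since $\int m^{-2}\le C/d$, the first piece contributes at most $CQ(v)^{1/2}$.
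\item The function $p^2-\alpha p^4$ has zero mean. By Eq.~\eqref{osc}, the second piece contributes at most $C\eps^2\int_{\operatorname{supp}\chi}(\sqrt a\,|v'|+|v|/\sqrt a)\le C\eps\,Q(v)^{1/2}$.
\item The third piece contributes at most $C(\int\chi\tau^2/a)^{1/2}Q(v)^{1/2}$, and $\int\chi\tau^2/a=o(\ln\ell)$ by Lemma~\ref{l2}.
\end{itemize}
Hence $\int\rho e^2\le C\int m\rho v^2\le CQ(v)=o(\ln\ell)$. Equation~\eqref{lead} and $\ell^2=g_*/h$ now give Eq.~\eqref{F1b}.

\section{\label{appB}Analysis of the Many-Body Ground State}

We work in the original units, with $\ell$ large. The symbol $C_L$ denotes any quantity bounded by a fixed power of $L$, uniformly in $h$ and $N$. We assume that $N$ exceeds a sufficiently large fixed power of $L$.

Let $D=\cL_-$, and let $K$ be the compression of $g\psi^2$ to $\psi^\perp$. Equation~\eqref{mono} gives $\int\psi^2[\eta-\eta(0)]^2\le CL^2\int\psi^2\eta'^2$, so $D\ge c/L^2$. Since also $D\ge-\frac12\partial_x^2-C$, we have $\operatorname{Tr}D^{-1}\le C_L$. On the Fock space over $\psi^\perp$, let $\cN$ be the number operator and $\dG$ denote second quantization. Set $\bD=1+\dG(D)$, so that $\cN+1\le C_L\bD$.

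\subsection{Excitation Hamiltonian}

Following Ref.~\cite{BPS}, define
\[
W(x,x')=g\Big[\delta(x-x')-\psi(x)^2-\psi(x')^2+\int\psi^4\Big].
\]
Up to a constant, $H_N=\sum_jD_j+(N-1)^{-1}\sum_{j<k}W(x_j,x_k)$, where $D\psi=0$. Moreover, $\int W(x,x')\psi(x')^2dx'=0$.

The unitary excitation map of Ref.~\cite{LNSS} writes $\Psi=\sum_{n\le N}\psi^{\otimes(N-n)}\otimes_s\Phi_n$, with $\Phi_n$ orthogonal to $\psi$ in each variable. It turns this Hamiltonian into
\begin{equation}
G=\dG(D)+\dG(K)\frac{N-\cN}{N-1}+\Big[\bK_2\frac{\sqrt{(N-\cN)(N-\cN-1)}}{N-1}+\bK_3\frac{\sqrt{N-\cN}}{N-1}+\text{h.c.}\Big]+\frac{\bK_4}{N-1}.
\end{equation}
In a real basis of $\psi^\perp$, with the index $0$ standing for $\psi$,
\[
\bK_2=\tfrac12\sum K_{ij}a_i^\dagger a_j^\dagger,\qquad
\bK_3=\sum W_{ijk0}\,a_i^\dagger a_j^\dagger a_k,\qquad
\bK_4=\tfrac12\sum W_{ijkl}\,a_i^\dagger a_j^\dagger a_la_k .
\]
We extend $G$ to $\cN>N$ by a direct sum with $\bD$. This does not change the ground state, because $G$ has zero expectation in the vacuum. The Bogoliubov Hamiltonian is $\bB=\dG(D+K)+\bK_2+\bK_2^\dagger$.

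In one dimension the Sobolev inequality gives $\pm W\le C(1+D_1+D_2)$ as forms. By symmetry, the expectation of $1+D_1+D_2$ in $\Phi_n$ is at most $C_L\langle\Phi_n,\bD\Phi_n\rangle/(n+1)$. The same holds in $\psi\otimes\Phi_n$ and $\psi\otimes\psi\otimes\Phi_n$. The combinatorial factor in $\bK_j$ is $O((n+1)^{j/2})$. Hence $\bD^{-1/2}\bK_j\bD^{-1/2}$ has norm at most $C_L(n+1)^{j/2-1}$ on the sector $\cN=n$.

Let $E=\bD^{-1/2}(G-\bB)\bD^{-1/2}$. It changes $\cN$ by at most two, and its blocks obey
\begin{equation}
\|E_{n'n}\|\le C_L\min\Big\{1,\sqrt{(n+1)/N}\Big\}. \label{block}
\end{equation}

\subsection{Lower bounds}

We show that, for some $z_0\le C_L$,
\begin{equation}
\bB+z_0\ge\bD/8,\qquad G+z_0\ge\bD/8. \label{lower}
\end{equation}
Put $A_0=D/2+K$ and $\tilde a=A_0^{1/2}a+A_0^{-1/2}Ka^\dagger$. We expand $\sum_i\tilde a_i^\dagger\tilde a_i\ge0$ and use $KA_0^{-1}K\le A_0$. This gives
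\[
\bB\ge\tfrac12\dG(D)-\|K\|^2\operatorname{Tr}D^{-1}\ge\tfrac12\bD-C_L .
\]

For $G$ we first need a rough bound. The kernel $\delta_\sigma(x)=\sigma^{-1}(1-|x|/\sigma)_+$ is positive definite. Define
\[
W_\sigma(x,x')=g\Big[\delta_\sigma(x-x')-(\delta_\sigma*\psi^2)(x)-(\delta_\sigma*\psi^2)(x')+\int\psi^2\,\delta_\sigma*\psi^2\Big].
\]
Positive definiteness, applied to $\sum_j\delta(x-x_j)-N\psi^2$, gives $\sum_{j,k}W_\sigma(x_j,x_k)\ge0$. Therefore $\sum_{j<k}W_\sigma\ge-gN/\sigma$. The H\"older continuity of $H^1$ functions in the relative coordinate gives $\pm(W-W_\sigma)\le C\sqrt\sigma\,(1+D_1+D_2)$. With $\sigma=N^{-2/3}$ we obtain
\[
G\ge\tfrac12\dG(D)-C_LN^{2/3}.
\]

Let $M=N^{3/4}$. On states supported in $\cN\ge M$, the last bound implies $G\ge\bD/4$. On states supported in $\cN\le2M$, Eq.~\eqref{block} gives
\[
G\ge\bB-C_LN^{-1/8}\bD\ge\bD/4-C_L .
\]
We join the two bounds by localizing in $\cN$, as in Ref.~\cite{LNSS}. Take smooth cutoffs $\chi_{1,2}(\cN/M)$ onto these two regions, with $\chi_1^2+\chi_2^2=1$. The blocks of $G-\sum_i\chi_iG\chi_i$ are $\frac12G_{n'n}\sum_i[\chi_i(n'/M)-\chi_i(n/M)]^2$. This error is therefore bounded by $C_LM^{-2}\bD$, which proves Eq.~\eqref{lower}.

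\subsection{Convergence of the quantum Fisher information}

Shift the tilt to $h+\tau/\sqrt N$ while keeping the excitation map fixed. The QFI for $\tau$ is $F_N/N$. Up to a constant, $G$ changes by $\tau B_N$, where
\[
B_N=\Big[a^\dagger(w)\sqrt{1-\cN/N}+\text{h.c.}\Big]+N^{-1/2}\dG\big(|x|-\langle|x|\rangle\big)
\]
on $\cN\le N$, and $B_N=0$ elsewhere. With $B=a^\dagger(w)+a(w)$, the bound $\cN+1\le C_L\bD$ gives
\begin{equation}
\|\bD^{-1/2}(B_N-B)\bD^{-1/2}\|\le C_LN^{-1/2}. \label{Bdiff}
\end{equation}

Let $T=\bD^{-1/2}(\bB+z_0)\bD^{-1/2}$ and $T_N=T+E$. Both lie between $1/8$ and $C_L$. Put $\Theta=(\cN+1)^{1/2}$. Since $T$ changes $\cN$ by at most two, $\|[\Theta,T]\|\le C_L$. Hence
\[
\Theta T^{-1}\bD^{-1/2}=T^{-1}\Theta\bD^{-1/2}-T^{-1}[\Theta,T]T^{-1}\bD^{-1/2}
\]
has norm at most $C_L$. Equation~\eqref{block} gives $\|E\Theta^{-1}\|\le C_LN^{-1/2}$. Thus $Y_N=T_N^{-1}\bD^{-1/2}$ and $Y=T^{-1}\bD^{-1/2}$ satisfy
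\[
\|Y_N-Y\|=\|T_N^{-1}EY\|\le C_LN^{-1/2}.
\]
The resolvent $R_N(\tau)=(G+\tau B_N+z_0)^{-1}$ obeys
\[
R_N(0)=\bD^{-1/2}Y_N,\qquad R_N'(0)=-Y_N^\dagger\,\bD^{-1/2}B_N\bD^{-1/2}\,Y_N .
\]
Both are therefore within $C_LN^{-1/2}$, in norm, of their counterparts for $R(\tau)=(\bB+\tau B+z_0)^{-1}$.

We next diagonalize $\bB$, using the theorem of Ref.~\cite{NNS} with $A_1=D+K$. It states that a unitary Bogoliubov transformation diagonalizes $\dG(A_1)+\bK_2+\bK_2^\dagger$ if $\|A_1^{-1/2}KA_1^{-1/2}\|<1$ and both $A_1^{-1/2}KA_1^{-1/2}$ and $KA_1^{-1/2}$ are Hilbert-Schmidt. These conditions hold because $K\ge0$ is bounded, $D\ge c/L^2$, and $\operatorname{Tr}D^{-1}<\infty$.

The classical form of $\bB$ is $\langle q,\cL_+q\rangle+\langle\pi,\cL_-\pi\rangle$, with $a=q+i\pi$. Its normal coordinates are given by $q=\sum_k\omega_k^{-1/2}q_k\,\cL_-^{1/2}e_k$. Hence
\begin{equation}
\bB=E_B+\sum_k\omega_k\hat c_k^\dagger\hat c_k,\qquad B=\sum_k\frac{\xi_k}{\sqrt{\omega_k}}(\hat c_k+\hat c_k^\dagger).
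\end{equation}
The ground state of $\bB+\tau B$ is a coherent state with amplitudes $-\tau\xi_k\omega_k^{-3/2}$. Its QFI is $4\sum_k\xi_k^2\omega_k^{-3}$.

We have $\omega_k\ge c/L^2$ and $|E_B|\le C_L$. The largest eigenvalue of $R(0)$ is therefore simple and separated from the rest by at least $1/C_L$. The derivative of its eigenprojection is
\[
\Pi'=\frac1{2\pi i}\oint(s-R)^{-1}R'(s-R)^{-1}ds,
\]
and the QFI equals $4\|\Pi'\|^2$. The same contour can be used for $R_N$. The resolvent estimates then prove Eq.~\eqref{bog}.

Finally, consider the spectral measure of $N^{-1/2}A\Psi_N$ over the positive excitation energies, at fixed $L$ and $h$. The convergence of $R_N(0)$ and $R_N'(0)$ implies that it converges vaguely to $\sum_k\xi_k^2\omega_k^{-1}\delta_{\omega_k}$. Its support stays away from zero, and its first moment is exactly $1/2$ by the $f$-sum rule. Hence its moments of order $0$ and $-1$ converge:
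\[
\frac{\operatorname{Var}A}N\to\sum_k\frac{\xi_k^2}{\omega_k},\qquad -\frac{\partial_h\langle A\rangle}N\to2\sum_k\frac{\xi_k^2}{\omega_k^2}.
\]
Together with Eqs.~\eqref{bog} and \eqref{mom}, this gives Eq.~\eqref{read}.

\begin{thebibliography}{99}
\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{He} X. He, R. Yousefjani, and A. Bayat, Stark localization as a resource for weak-field sensing with super-Heisenberg precision, Phys. Rev. Lett. \textbf{131}, 010801 (2023).
\bibitem{GKV} S. Greschner, A. K. Kolezhuk, and T. Vekua, Phys. Rev. B \textbf{88}, 195101 (2013); arXiv:1308.4611.
\bibitem{YA} R. Yousefjani and S. Al-Kuwari, Exponentially-enhanced weak-field sensing with quantum Stark localization, arXiv:2604.17262.
\bibitem{Man} H. Manshouri, M. Zarei, M. Abdi, Y. Omar, S. Bose, and A. Bayat, Precision gravimetry via harnessing interaction-induced resonances in optical lattices, arXiv:2605.02872.
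\bibitem{Rams} M. M. Rams, P. Sierant, O. Dutta, P. Horodecki, and J. Zakrzewski, Phys. Rev. X \textbf{8}, 021022 (2018).
\bibitem{Andre} E. L. Andr\'e, V. Izquierdo, R. Puig, J. Calsamiglia, and M. Perarnau-Llobet, Reaching the limits of ground-state metrology with many-body probes, arXiv:2610.03653.
\bibitem{DGR} A. Debnath, M. Gajda, and D. Rakshit, Tilt-induced localization in interacting Bose-Einstein condensates for quantum sensing, arXiv:2506.06173.
\bibitem{DSCGR} A. Debnath, R. Saha, R. W. Chhajlany, M. Gajda, and D. Rakshit, Dynamical signatures and Kibble-Zurek scaling of localization in tilted Bose-Einstein condensates, arXiv:2608.21492.
\bibitem{Str} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{DPS} F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{54}, 4213 (1996).
\bibitem{KPS} M. Kr\"amer, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. \textbf{88}, 180404 (2002).
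\bibitem{GS} P. Grech and R. Seiringer, Commun. Math. Phys. \textbf{322}, 559 (2013).
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, and J. P. Solovej, J. Funct. Anal. \textbf{270}, 4340 (2016); arXiv:1508.07321.
\bibitem{BPS} L. Bo{\ss}mann, S. Petrat, and R. Seiringer, Forum Math. Sigma \textbf{9}, e28 (2021).
\bibitem{PS} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. \textbf{85}, 377 (1991).
\end{thebibliography}

\end{document}
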